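\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathbb D}
\newcommand{\g}{\gamma}
\newcommand{\fg}{\mathfrak g}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Discrete curves and the generalized Toda lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the Toda hierarchy of every finite or affine root system is given by flows on discrete curves. This answers a question of Hoffmann and Kutz, who treated type $A$. All open lattices are realized in the plane. A periodic lattice of rank $r$ is realized on twisted polygons in dimension at most $2r$, and it can be realized in the plane if and only if its type is $A_r^{(1)}$, $B_r^{(1)}$, $C_r^{(1)}$, $G_2^{(1)}$, $A_{2r}^{(2)}$ or $D_{r+1}^{(2)}$.
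\end{abstract}

\section{Introduction}
The subject of this paper is the motion of discrete curves, that is, of sequences of points $\g_k$ in $\C^2$ or $\C^{2d}$. The main theorem of Hoffmann and Kutz \cite{HK} says that every flow in the hierarchy of the Toda chain
\begin{equation}\label{chain}
\ddot Q_k=e^{Q_{k+1}-Q_k}-e^{Q_k-Q_{k-1}}
\end{equation}
is induced by a flow on discrete curves in $\C^2$. The first of these flows is
\begin{equation}\label{first}
\dot\g_k=\frac12\Big(\frac{\g_{k-1}}{g_{k-1}}-\frac{\g_{k+1}}{g_k}\Big),\qquad
g_k=\det(\g_k,\g_{k+1})=e^{(Q_k-Q_{k+1})/2}.
\end{equation}
The chain \eqref{chain} belongs to the root systems of type $A$. There is a generalized Toda lattice for every Dynkin diagram \cite{Bo,Ko79}, called open if the diagram is finite and periodic if it is affine. Whether the theorem extends to these lattices is asked at the end of \cite{HK}, and Kutz \cite{Ku} returns to the question. We answer it for all diagrams.

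Later work has supplied Poisson structures \cite{Ku,Ma,MMW}, and has related curves in higher dimensions to bigraded Toda hierarchies and lattice $W$-algebras \cite{Ma,MW,CM}. All these systems are of type $A$. The periodic lattices $C_r^{(1)}$, $A_{2r}^{(2)}$, $D_{r+1}^{(2)}$ are well known to be foldings of \eqref{chain} \cite{Bo,AvM,OT}, and the classical series have $2\times2$ Lax pairs built with boundary matrices \cite{Sk,Kuz}. We know of no earlier realization by curves for the types $E$ and $F$, and of no classification of the lattices that are reductions of the periodic chain.

In section \ref{sec:curves} we describe the flows on curves in $\C^{2d}$ which generalize \eqref{first}. The curves are those of Conley and Ovsienko \cite{CO}, and the induced equations are the isospectral flows of band matrices \cite{vMM}.

In section \ref{sec:toda} we state the main result, theorem \ref{main}, and construct the realizations. In \ref{sec:open} every open lattice is realized on arcs in the plane. In \ref{sec:periodic} every periodic lattice is realized on twisted polygons. For instance, $E_8^{(1)}$ becomes a flow on $240$-gons in $\R^{16}$. The lattices $B_r^{(1)}$ and $G_2^{(1)}$ are not foldings of \eqref{chain}, although their spectral curves are known to be hyperelliptic. They turn out to be planar.

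In section \ref{sec:plane} we prove that no further periodic lattice is planar, whatever the number of vertices and whatever algebraic change of variables is used. The proof compares scattering shifts at infinite energy. The picture of this limit as a billiard, with separatrices on a boundary, goes back to Bogoyavlensky \cite{Bo}.

\section{Flows on discrete curves}\label{sec:curves}
\subsection{Lagrangian curves in $\C^{2d}$}
Let $\omega$ be the standard symplectic form on $\C^{2d}$. For $d=1$ it is the determinant.

\begin{definition}
A curve $\g:\Z\to\C^{2d}$ is \emph{Lagrangian} if $\omega(\g_k,\g_l)=0$ for $|k-l|<d$ and $g_k:=\omega(\g_k,\g_{k+d})\ne0$ for all $k$. It is a \emph{twisted $N$-gon} if one symplectic map takes every $\g_k$ to $\g_{k+N}$. A \emph{$d$-Jacobi matrix} is a symmetric matrix $(J_{kl})_{k,l\in\Z}$ with $J_{kl}=0$ for $|k-l|>d$ and $J_{k,k+d}\neq0$.
\end{definition}

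For $d=1$ the only condition on the curve is $g_k\ne0$. Fix $\lambda\in\C$. The next lemma is essentially contained in \cite{CO}.

\begin{lemma}\label{bij}
The relations $J\g=\lambda\g$ and $J_{k,k+d}=g_k^{-1}$ define a bijection between Lagrangian curves modulo $Sp(2d)$ and $d$-Jacobi matrices. Twisted $N$-gons correspond to matrices of period $N$. The same holds over $\R$.
\end{lemma}
\begin{proof}
Put $\Omega_{lm}=\omega(\g_m,\g_l)$, and write $\Omega=\Omega_+-\Omega_+^T$ with $\Omega_+$ strictly lower triangular. The Gram determinant of $2d$ consecutive points is a product of $g_k$'s, so these points form a basis. Hence there is a unique matrix $M$ with $M\g=0$, $M_{k,k+d}=g_k^{-1}$, and $M_{kl}=0$ for $|k-l|>d$. The entry $(M\Omega_+)_{km}$ is $0$ for $k<m$, is $1$ for $k=m$, and equals $(M\Omega)_{km}=0$ for $k>m$. Thus $M\Omega_+=M\Omega_+^T=1$, and $M=M\Omega_+M^T=M^T$. Take $J=M+\lambda$.

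Conversely, given $J$, let $\Omega_+$ be the unique lower triangular inverse of $M=J-\lambda$. Then $\Omega=\Omega_+-\Omega_+^T$ has the required entries for $|l-m|\le d$, and $M\Omega=0$. So it has rank $2d$, and it is the Gram matrix of a curve which is unique up to $Sp(2d)$.
\end{proof}

\subsection{Zero curvature representation}
For a symmetric matrix $X$ put $(\Pi X)_{kl}=\frac12\sgn(k-l)X_{kl}$. This is the unique skew matrix for which $\Pi X-\frac12X$ is upper triangular.

\begin{proposition}\label{lift}
Let $X$ be a symmetric band matrix commuting with $J$. Then
\begin{equation}\label{flow}
\dot\g=(\Pi X)\g
\end{equation}
is tangent to the Lagrangian curves and induces $\dot J=[\Pi X,J]$. The flows $\partial_X,\partial_Y$ of two such matrices commute on curves if $[X,Y]=0$, $\partial_XY=[\Pi X,Y]$ and $\partial_YX=[\Pi Y,X]$.
\end{proposition}
\begin{proof}
The matrix $[\Pi X,J]=[\Pi X-\frac12X,J]$ is symmetric and vanishes below the $d$-th subdiagonal. So it is a variation of $d$-Jacobi matrices. It changes $\Omega_+$ by $[\Pi X,\Omega_+]$, and hence $\Omega$ by $[\Pi X,\Omega]$. The flow \eqref{flow} changes $\Omega$ in the same way, which proves the first claim. The curvature $\partial_Y\Pi X-\partial_X\Pi Y+[\Pi X,\Pi Y]$ is skew. It equals
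\[
\partial_Y(\Pi X-\tfrac12X)-\partial_X(\Pi Y-\tfrac12Y)+[\Pi X-\tfrac12X,\Pi Y-\tfrac12Y],
\]
which is upper triangular. Therefore it vanishes.
\end{proof}

\begin{remark}
Let $\Gamma_k=(\g_{k+d-1},\dots,\g_{k-d})^T$. Eliminating the other points with $J\g=\lambda\g$ gives $\Gamma_{k+1}=L_k\Gamma_k$ and $\dot\Gamma_k=V_k\Gamma_k$. The $2d\times2d$ matrices $L_k,V_k$ are polynomial in $\lambda$, and $\dot L_k=V_{k+1}L_k-L_kV_k$. For $d=1$ and $X=J^n$ these are, up to normalization, the flows of \cite{HK}. We call the flow with $X=J$ the \emph{first flow}. For $d=1$ it is \eqref{first}, with $J_{kk}=-\dot Q_k$.
\end{remark}

\subsection{Arcs in $\C^2$}
An \emph{arc} is a sequence $\g_0,\dots,\g_{N+1}\in\C^2$ with $g_k\ne0$ and $g_0=g_N=1$. Write $\g=(\g_1,\dots,\g_N)^T$, and let $\delta_1,\dots,\delta_N$ be the standard columns. Arcs modulo $SL(2)$ correspond to $N\times N$ Jacobi matrices through
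\begin{equation}\label{arc}
(J-\lambda)\g=-\delta_1\g_0-\delta_N\g_{N+1}.
\end{equation}
This relation by itself forces $J_{k,k+1}g_k=g_0=g_N$.

\begin{lemma}\label{arcflow}
Let $\varphi$ be a polynomial, $X=\varphi(J)$, and $\psi(x)=(\varphi(x)-\varphi(\lambda))/(x-\lambda)$. The following flow on arcs induces $\dot J=[\Pi X,J]$:
\begin{gather*}
\dot\g=(\Pi X)\g+\tfrac12\psi(J)(\delta_1\g_0-\delta_N\g_{N+1}),\\
\dot\g_0=\tfrac12(\varphi(\lambda)-X_{11})\g_0,\qquad
\dot\g_{N+1}=\tfrac12(X_{NN}-\varphi(\lambda))\g_{N+1}.
\end{gather*}
\end{lemma}
\begin{proof}
We have $(\Pi X)\delta_1=\frac12(X-X_{11})\delta_1$, $(\Pi X)\delta_N=-\frac12(X-X_{NN})\delta_N$ and $(J-\lambda)\psi(J)=X-\varphi(\lambda)$. These identities give the time derivative of \eqref{arc}. They also give $\dot\g_1=\frac12(X_{11}-\varphi(\lambda))\g_1+\psi(J)_{11}\g_0$, so $\dot g_0=0$.
\end{proof}
For $X=J$ this is \eqref{first}, with the two end points sliding on fixed lines.

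\section{Flows on discrete curves and the generalized Toda lattices}\label{sec:toda}
Let $\E$ be a Euclidean space of dimension $r$. Let it be spanned by vectors $\alpha_i$ which have the Gram matrix of a connected Dynkin diagram, either finite ($1\le i\le r$) or affine ($0\le i\le r$). We name and number the affine diagrams as in \cite{Ka}. In particular $D_r^{(1)}$ requires $r\ge4$ and $A_{2r-1}^{(2)}$ requires $r\geq3$. The Toda lattice of the diagram is
\begin{equation}\label{toda}
\dot q=p,\qquad \dot p=-\sum_iu_i\alpha_i,\qquad u_i=e^{\ip{\alpha_i}{q}}.
\end{equation}
Its hierarchy is recalled in \ref{sec:lax}.

\begin{definition}
A \emph{realization on twisted $N$-gons in dimension $2d$} is a holomorphic immersion $(q,p)\mapsto J$ of a nonempty connected open subset of the complexified phase space into the $d$-Jacobi matrices of period $N$, such that
\begin{itemize}
\item the entries of $J$ are algebraic functions of $p$ and the $u_i$;
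\item the equations \eqref{toda} imply $\dot J=[\Pi J,J]$.
\end{itemize}
A realization on arcs is defined in the same way with finite Jacobi matrices.
\end{definition}

A realization thus identifies the lattice, locally, with the first flow on an invariant family of curves modulo $Sp(2d)$. Some condition like algebraicity is needed, since any two nonvanishing vector fields are locally equivalent. Multiplying $J$ by a constant rescales time. So the overall length of the roots does not matter, and neither do positive coefficients in front of the $u_i$. We take all $\ip{\alpha_i}{\alpha_j}$ rational.

\begin{theorem}\label{main}
a) Every open Toda lattice has a realization on arcs in the plane. Each flow of its hierarchy is induced by a flow of lemma \ref{arcflow}, the coefficients of $\varphi$ being first integrals.

b) Every periodic Toda lattice has a realization on twisted $N$-gons in dimension $2d\le2r$, with the following values:
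\[
\begin{array}{c|cccccc}
&A_r^{(1)}&B_r^{(1)}&C_r^{(1)}&G_2^{(1)}&A_{2r}^{(2)}&D_{r+1}^{(2)}\\\hline
2d&2&2&2&2&2&2\\
N&r+1&2r&2r&6&2r+1&2r+2
\end{array}
\]
\[
\begin{array}{c|cccccccc}
&F_4^{(1)}&D_4^{(3)}&E_6^{(2)}&E_6^{(1)}&E_7^{(1)}&E_8^{(1)}&D_r^{(1)}&A_{2r-1}^{(2)}\\\hline
2d&4&4&8&12&14&16&2r&2r\\
N&24&24&72&72&126&240&2r(r-1)&2r(2r-1)
\end{array}
\]
The matrix $J$ is defined and real at every real point $(q,p)$. On a dense open set of such points the map is an analytic immersion. The flows of the hierarchy lift to commuting flows \eqref{flow} on curves.

c) A periodic Toda lattice has a realization on twisted $N$-gons in the plane, for some $N$, if and only if its type occurs in the first table.
\end{theorem}

We prove a) and b) in this section and c) in section \ref{sec:plane}.

\subsection{Lax matrices and moving flags}\label{sec:lax}
We use the following standard facts \cite[Ch.~8, 14]{Ka}, \cite{Ko59}. To the diagram belongs a real form $\fg$ of a complex simple Lie algebra, with a Cartan involution $x\mapsto-x^T$ and a grading $\fg=\bigoplus\fg_j$, $\fg_j^T=\fg_{-j}$. The space $\fg_0=\E$ is abelian and consists of symmetric elements, and $\fg_1$ has a basis $e_i$ with
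\[
[x,e_i]=\ip{\alpha_i}{x}e_i\quad(x\in\E),\qquad[e_i,e_j^T]=\delta_{ij}\alpha_i.
\]
For a finite diagram $j$ runs over $\Z$. For an affine diagram with upper index $\tau\in\{1,2,3\}$ it runs over $\Z/h$, where $h$ is $\tau$ times the Coxeter number of the diagram. In this case $\Lambda=\sum u_i^{1/2}e_i$ is regular semisimple. The type of $\fg_\C$ is obtained by deleting the upper index. The real form is split, except that it is $\mathfrak{so}(5,3)$ for $D_4^{(3)}$.

Let $\hat\fg=\bigoplus_{j\in\Z}\fg_jz^j$, with $z^T=z^{-1}$. For $X=\sum X_jz^j$ put $\Pi X=\frac12\sum\sgn(j)X_jz^j$. The Lax matrix is
\[
L=z\Lambda-p+z^{-1}\Lambda^T .
\]
For invariant polynomials $P$ on $\fg$, the constant terms of $P(L(z))$ are in involution. Their Hamiltonian flows form the hierarchy. They read
\begin{equation}\label{lax}
\dot L=[\Pi X,L],
\end{equation}
where $X=X^T\in\hat\fg$ is the gradient at $L$ of an invariant polynomial \cite{AvM,RS}. Such gradients commute with $L$ and with each other, and each of them evolves by $\dot Y=[\Pi X,Y]$. The coefficient of $z$ in \eqref{lax} says $\dot q=-X_0$. The choice $X=L$ gives \eqref{toda}.

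Let $U$ be the irreducible representation of $\fg$ whose nonzero weights are the short roots of $\fg_\C$. In the simply laced case it is the adjoint representation. Let $N$ be the number of short roots. The real space $U$ has a scalar product for which $x^T$ is adjoint to $x$, and a compatible orthogonal grading $U=\bigoplus U_j$.

Let $I_n$ be the constant term of $\tr_UL^n$. Its part of top degree in $p$ is $\tr_U(-p)^n$, and these traces determine $p$ up to finitely many choices. So at a generic point the $dI_n$ span an $r$-dimensional space. By involutivity,
\begin{equation}\label{kernel}
\parbox{0.8\textwidth}{at a generic point, a tangent vector killed by all $dI_n$ has the form $[\Pi X,L]$ with $X$ as in \eqref{lax}.}
\end{equation}

The algebra $\hat\fg$ acts on the real Hilbert space $\cH$ of square summable series $\sum v_jz^j$ with $v_j\in U_j$. Let $\cH_k$ be the subspace of series of degree at most $k$, and let $\cE$ be the closure of $L\cH$. Along a solution of \eqref{lax} define $R(t)$ by
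\[
\dot R=(\Pi X-\tfrac12X)R,\qquad R(0)=1.
\]
Then $L(t)=R\,L(0)R^{-1}$ and $R\cH_k=\cH_k$. On $\cH_k/\cH_{k-1}$ the operator $R$ acts as $e^{(q(t)-q(0))/2}$. The next lemma is a form of Symes' relation between Toda flows and orthogonalization \cite{Sy}.

\begin{lemma}\label{flag}
Let $f_n(t)$ be an orthonormal basis of $\cE(t)$, continuous in $t$. Let $\cF_n(t)$ be the closed span of the $f_m(t)$ with $m\le n$, and suppose that $\cF_n(t)=R(t)\cF_n(0)$. For $Y$ commuting with $L$ put $Y^\flat_{mn}=\ip{f_m}{Yf_n}$. Then $\dot Y=[\Pi X,Y]$ implies $\dot Y^\flat=[\Pi(X^\flat),Y^\flat]$.
\end{lemma}
\begin{proof}
The orthogonal projection onto $R(t)\cF_n(0)$ is smooth in $t$, and hence so is $f_n$. Differentiating $R^{-1}f_n\in\cF_n(0)$ gives
\[
(\Pi X)f_n-\dot f_n\in\tfrac12Xf_n+\cF_n\subset\cE .
\]
Write the left side as $\sum_mB_{mn}f_m$. Then $B-\frac12X^\flat$ is upper triangular, and $B$ is skew because the basis is orthonormal. So $B=\Pi(X^\flat)$. Differentiating $\ip{f_m}{Yf_n}$ now gives $[B,Y^\flat]$.
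\end{proof}

\subsection{The open lattices}\label{sec:open}
Here we may put $z=1$ and $\cH=U$. We use the Lanczos process, which is applied to the full symmetric Toda system in \cite{CST}.

\begin{proof}[Proof of theorem \ref{main} a)]
We work on the dense open invariant set where $L$ is regular and has $N$ distinct nonzero eigenvalues on $U$. Let $v$ be a lowest weight vector, of weight $\mu_0$, and put $\cF_n=\operatorname{span}(Lv,\dots,L^nv)$.

We claim that $\cF_N=\cE$. Let $x\in\E$ be conjugate to $L$. By \cite[Theorem 1.2]{Ko78}, two elements of $\Lambda+\fg_{\le0}$ on which all invariant polynomials agree are conjugate under $\exp\fg_{<0}$. This applies to $L$ and $\Lambda+x$, and this group fixes $v$. Now $(\Lambda+x)v$ equals $\ip{\mu_0}{x}v$ modulo the invariant subspace spanned by the higher weights. Hence $\ip{\mu_0}{x}$ is a root of every polynomial in $L$ that kills $v$. As $x$ runs through its Weyl orbit we obtain all nonzero eigenvalues of $L$, which proves the claim.

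Orthonormalize $Lv,\dots,L^Nv$. Then $J=L^\flat$ is a Jacobi matrix with algebraic entries. Since $R$ preserves the line of $v$, lemma \ref{flag} applies. Moreover $X^\flat=\varphi(J)$, where $\varphi$ takes $\mu(L)$ to $\mu(X)$ for each short root $\mu$ of the centralizer of $L$. These numbers are first integrals.

It remains to show that $J$ is an immersion at a generic point. We have $I_n=\tr J^n$. By \eqref{kernel} it suffices to show that $[\Pi(X^\flat),J]=0$ implies $X=0$. Every matrix commuting with $J$ is a polynomial in $J$, hence symmetric. So $\Pi(X^\flat)=0$. Thus $X^\flat$ is diagonal and commutes with $J$, so it is scalar. Then $\mu(X)=-\mu(X)$ for all short roots, and $X=0$.
\end{proof}

\subsection{The periodic lattices}\label{sec:periodic}
The lattice $A_r^{(1)}$ is the periodic chain \eqref{chain}. The lattices $C_r^{(1)}$, $A_{2r}^{(2)}$, $D_{r+1}^{(2)}$ are its restrictions to the periodic sequences
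\[
(q_1,\dots,q_r,[0],-q_r,\dots,-q_1,[0])
\]
with none, one or both of the bracketed entries. Their integrals are generated by the traces of the even powers of $J$ over a period, and the corresponding flows are those with $X=J^{2m-1}$ \cite{Bo,AvM,OT}. For these four series part b) follows from proposition \ref{lift}.

From now on we consider the other types. For them $h$ is even. The difficulty is that $L$ is block tridiagonal on $\cH$ with singular off-diagonal blocks. We shall see that they become invertible on $\cE$.

Since $\Lambda$ is regular semisimple, its rank on $U$ is $N$, the largest rank of any element of $\fg_\C$. It maps each space $\Lambda U_{k-1}$ isomorphically onto the next. So these spaces all have dimension
\[
d=N/h,
\]
which is the value in the tables.

The operator $(\operatorname{ad}\Lambda)^h$ is symmetric for the Killing form, this form is positive on $\fg_0$, and every nonzero eigenvalue of $(\operatorname{ad}\Lambda)^h$ occurs on $\fg_0$. Hence $\Lambda^h$ has real eigenvalues on $U$. So at $q=0$ there are bases $w_n$, $kd\le n<(k+1)d$, of the spaces $\Lambda U_{k-1}$ such that
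\[
w_{n+N}=w_n,\qquad \Lambda w_n\in\R^*w_{n+d}.
\]
For general $q$ we replace $w_n$ by $e^{q/2}w_n$, which preserves these properties.

For $k=\lfloor n/d\rfloor$ let $\cF_n$ consist of those elements of $\cE\cap\cH_k$ whose coefficient of $z^k$ lies in the span of $w_{kd},\dots,w_n$.

\begin{lemma}\label{basis}
The quotients $\cF_n/\cF_{n-1}$ have dimension one. Let $f_n$ be the unit vector in $\cF_n\ominus\cF_{n-1}$ whose leading coefficient has a positive component along $w_n$. Then the $f_n$ form an orthonormal basis of $\cE$ to which lemma \ref{flag} applies, and $J=L^\flat$ is a $d$-Jacobi matrix of period $N$.
\end{lemma}
\begin{proof}
The minors of order $N+1$ of the matrix $(L\,|\,f)$ vanish for $f\in L\cH$, and by continuity for $f\in\cE$. Let $f=v_kz^k+\dots$ lie in $\cE\cap\cH_k$. Taking top coefficients shows that $(\Lambda\,|\,v_k)$ has rank $N$, so $v_k\in\Lambda U_{k-1}$. Every such $v_k$ occurs, with $f\in L\cH_{k-1}$. This proves the first claim.

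The union of the $\cF_n$ is dense in $\cE$ and their intersection is zero, so the $f_n$ form a basis. The operator $L$ maps $\cF_n$ into $\cF_{n+d}$ and induces an isomorphism of the one-dimensional quotients. Also $f_{n+N}=z^hf_n$. Finally, the properties of $R$ stated before lemma \ref{flag} show that $R$ transports $\cF_n$ and the orientation of $\cF_n/\cF_{n-1}$.
\end{proof}

The matrices $X^\flat$ are symmetric, periodic and banded. By lemma \ref{flag} and proposition \ref{lift}, the whole hierarchy lifts to commuting flows on the polygons of $J$. It remains to prove that $J$ is algebraic and generically an immersion.

Let $F(z)$ be the matrix with columns $z^{-\lfloor n/d\rfloor}f_n(z)$, $0\le n<N$, and let $\D=\{1\le|z|\le\infty\}$. A real band matrix $Y$ of period $N$ has the $N\times N$ symbol
\[
\hat Y_{mn}(z)=\sum_{l\equiv m\ (N)}Y_{ln}\,z^{\lfloor l/d\rfloor-\lfloor n/d\rfloor}.
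\]
The symbol is multiplicative, and on $|z|=1$ it takes transposes to adjoints. Writing $\hat X$ for the symbol of $X^\flat$, we have $LF=F\hat J$ and $XF=F\hat X$.

\begin{lemma}\label{rational}
The matrix $F$ is rational in $z$, holomorphic of rank $N$ on $\D$, and isometric on $|z|=1$. Its image contains that of $L(z)$. The entries of $J$ are semialgebraic functions of $(p,u)$. Hence they are analytic and algebraic on a dense open set.
\end{lemma}
\begin{proof}
We use the wandering subspace argument of Beurling, Lax and Halmos. The space $L^2(S^1,U_\C)$ is the complexified orthogonal sum of the spaces $z^{-k}\cH$, $0\le k<h$. Let $\mathcal M$ be its subspace of functions without positive powers of $z$ whose values lie almost everywhere in the image of $L(z)$. By construction, the columns of $F$ are an orthonormal basis of $\mathcal M\ominus z^{-1}\mathcal M$.

The Smith form of $z^{-1}L$ over $\C[z^{-1}]$ gives a polynomial matrix $G$ in $z^{-1}$ with $N$ columns, which has a polynomial left inverse and whose image contains that of $L$. Its degree is bounded independently of $(q,p)$. We have $\mathcal M=GH^2$, where $H^2$ is the $\C^N$-valued Hardy space of $\D$. The matrix $G^*G$ is positive definite on the circle. By the matrix Fej\'er--Riesz theorem \cite{Ro} it equals $K^*K$ there, with $K$ polynomial in $z^{-1}$, invertible on $\D$, and $\deg K\le\deg G$. The columns of $GK^{-1}$ are another orthonormal basis of $\mathcal M\ominus z^{-1}\mathcal M$. So $F$ is $GK^{-1}$ times a constant unitary matrix. This gives the stated properties, and a bound on the degree of $F$.

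These properties determine $F$ up to a constant unitary factor. The factor is fixed by the condition that $F(\infty)$ is triangular, with positive diagonal, with respect to the $w_n$. All these conditions are semialgebraic. The Tarski--Seidenberg theorem and $LF=F\hat J$ finish the proof.
\end{proof}

\begin{lemma}\label{generic}
a) For generic $(q,p,z)$ the matrix $L(z)$ is regular and has $N$ distinct nonzero eigenvalues on $U$.

b) No nonzero element of $\fg_\C$ kills an $N$-dimensional subspace of $U_\C$.
\end{lemma}
\begin{proof}
a) For untwisted types take $p$ large and generic. For twisted types it suffices to show that distinct roots take distinct values on $\Lambda$. The grading automorphism $\vartheta$ multiplies $\Lambda$ by a primitive $h$-th root of unity, and it preserves the centralizer of $\Lambda$. For $E_6^{(2)}$ and $D_4^{(3)}$ the $h$-th cyclotomic polynomial has degree $6$ and $4$, the rank of $\fg_\C$. So $\vartheta$ is irreducible on the rational span of the roots, and no nonzero element of this span kills $\Lambda$.

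For $A_{2r-1}^{(2)}$ the automorphism $\vartheta^2$ is inner. Hence the spectrum of $\Lambda$ on $\C^{2r}$ consists of $0$ and the vertices of a regular $(2r-1)$-gon. The sum of two vertices of an odd regular polygon determines them, and is neither $0$ nor a vertex. So the differences of distinct eigenvalues are distinct.

b) The long root vectors form the only closed orbit in $\mathbb P(\fg_\C)$, so they have the least rank on $U$. For $B_r$, $G_2$, $F_4$ this rank is $2,2,6$, while $\dim U-N=1,1,2$. In the simply laced case it is the dimension of the minimal nilpotent orbit. This is at least $2\operatorname{rank}\fg_\C$, while $\dim U-N=\operatorname{rank}\fg_\C$.
\end{proof}

\begin{proof}[End of the proof of theorem \ref{main} b)]
Since $\tr_UL^n=\tr\hat J^n$, the $I_n$ are functions of $J$. By \eqref{kernel} it suffices to show the following at a generic point: if $B=\Pi(X^\flat)$ commutes with $J$, then $\Pi X$ commutes with $L$.

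Choose an arc of the unit circle on which lemma \ref{generic} a) holds. There $\hat J$, $\hat X$ and $\hat B$ are simultaneously diagonal. Their eigenvalues are $\mu(L)$, $\mu(X)$ and certain imaginary numbers $\beta_\mu(z)$, where $\mu$ runs over the short roots of the centralizer of $L(z)$. Let $\sum n_\mu\mu=0$ be a rational relation. Then
\[
\sum n_\mu\beta_\mu=\sum n_\mu\big(\beta_\mu-\tfrac12\mu(X)\big)=\sum n_\mu\big(\beta_\mu+\tfrac12\mu(X)\big).
\]
The matrix $\hat B-\frac12\hat X$ is polynomial in $z^{-1}$, and $\hat B+\frac12\hat X$ is polynomial in $z$. So the displayed function is integral over both $\C[z^{-1}]$ and $\C[z]$, and is therefore constant. The constant is real, because $\hat B-\frac12\hat X$ is real and triangular at $z=\infty$. It is also imaginary, so it is zero. Consequently $\beta_\mu=\mu(Y(z))$ for an element $Y(z)$ of the centralizer of $L(z)$. This element satisfies $YF=F\hat B$ and kills $\ker L(z)$, so it is skew-Hermitian.

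Consider the linear system
\[
ZF(z)=F(z)\big(\hat B-\tfrac12\hat X\big)(z),\qquad Z\in\fg_\C .
\]
By lemmas \ref{rational} and \ref{generic} b), its left side is injective in $Z$ for every $z\in\D$. On our arc it has the solution $Y-\frac12X$. Hence it has a unique solution $Z(z)$ on all of $\D$, rational and without poles there. At $z=\infty$ the columns of $F$ are real and homogeneous, and the right side combines only columns of the same degree, with real coefficients. By uniqueness $Z(\infty)\in\fg_0$.

By analytic continuation, $Y=Z+\frac12X$ is skew-Hermitian and commutes with $L$ on the whole circle. The difference $Y-\Pi X$ is holomorphic on $\D$ and skew-Hermitian on the circle, hence constant. Its value $Z(\infty)+\frac12X_0$ at infinity is real symmetric, so the constant is zero. Thus $\Pi X=Y$ commutes with $L$.
\end{proof}

\section{Reductions to the plane}\label{sec:plane}
We now prove theorem \ref{main} c). Suppose that a lattice from the second table has a realization on twisted $N$-gons in the plane, where $N$ is now arbitrary. Note that $r\ge2$. Let $\Phi$ be the root system with basis $\alpha_1,\dots,\alpha_r$, let $W$ be its Weyl group, and put $\alpha^\vee=2\alpha/|\alpha|^2$.

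\subsection{The high energy limit}
Let $\bar b$ be the mean of the $J_{kk}$, and put $A_k=J_{k,k+1}^2$, $b_k=\bar b-J_{kk}$. If $\partial$ is the vector field \eqref{toda}, then
\begin{equation}\label{Ab}
\partial A_k=A_k(b_{k+1}-b_k),\qquad\partial b_k=A_k-A_{k-1},\qquad\sum_{k=1}^Nb_k=0 .
\end{equation}
The functions $\bar b$ and $C=A_1\cdots A_N$ are first integrals.

Introduce a parameter $\ell$ by putting $u_0=e^{\ip{\alpha_0}{q}-\ell}$. Then $p,u_0,\dots,u_r$ are independent variables, and $e^{-\ell}$ is a monomial in the $u_i$ with positive exponents. The scaling $(p,u,J)\mapsto(\rho p,\rho^2u,\rho J)$ extends $J$ to an algebraic function of all these variables, and \eqref{Ab} remains true. Since the realization is an immersion,
\begin{equation}\label{finite}
\text{each $u_i$ is algebraic over $\C(e^{-\ell},\bar b,A,b)$.}
\end{equation}
For a monomial $y$ in the $u_i$ with rational exponents, let $\mu(y)\in\E$ be the gradient of $\log y$ with respect to $q$. Thus $\partial y=\ip{\mu(y)}{p}y$.

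Choose a polynomial $D(p,u)\ne0$ such that all branches of $(A,b,\bar b)$ are holomorphic, with $A_k\ne0$, where $Du_0\cdots u_r\ne0$. Consider the orthant of weights $s_i\ge0$ for the variables $u_i$. Subdivide it into unimodular simplicial cones, refining the normal fan of the Newton polytope of $D$ in $u$. Each maximal cone $\sigma$ gives a chart of the associated toric variety, with coordinates $y_0,\dots,y_r$. In this chart the $u_i$ are monomials vanishing at $y=0$, and
\begin{equation}\label{D}
D=y^m\big(D_\sigma(p)+O(y)\big),\qquad D_\sigma\neq0 .
\end{equation}

We use Jung's classical observation. Near a point where the bracket in \eqref{D} is nonzero, each branch becomes single valued and meromorphic after extracting roots of those $y_j$ that vanish at the point. Hence $A_k$ is a monomial in these $y_j$, with rational exponents, times a holomorphic unit. By \eqref{Ab} the $b_k$ are then holomorphic.

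Fix $x\in\E$ such that $\ip{\alpha_1}{x},\dots,\ip{\alpha_r}{x}$ are algebraically independent over $\Q$ and no $D_\sigma$ vanishes at a point of $Wx$. A \emph{corner} is a point with $y=0$ and $p\in Wx$ in one of the charts. There are finitely many corners, and finitely many branches at each. For such a branch,
\[
A_k=c_k(p)y^{m_k}(1+\dots),\qquad b_k=\ip{\mu_k}{p}+\dots,
\]
where the dots vanish at $y=0$. Here $\mu_{k+1}-\mu_k=\mu(y^{m_k})$ and $\sum_{k=1}^N\mu_k=0$. So the $\mu_k$ are \emph{rational}, that is, they lie in the rational span of $\Phi$.

\begin{lemma}\label{decay}
The $\mu_k$ are not all zero. Each exponent vector $m_k$ is nonzero and has nonnegative entries.
\end{lemma}
\begin{proof}
Give the $y_j$ positive, rationally independent weights. A nonzero meromorphic germ $f$ then has a leading monomial $y^m$. Let $v(f)$ be its weight, and put $\mu(f)=\mu(y^m)$. Then
\begin{equation}\label{lead}
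\partial f=\ip{\mu(f)}{p}f+(\text{terms of weight}>v(f)).
\end{equation}
By \eqref{Ab} we have $v(A_k-A_{k-1})>0$. If $v(A_k)\le0$ for some $k$, then all $A_k$ have the same leading term. As $\mu(C)=0$, all $\mu_k$ then vanish. Since the weights are arbitrary, the second claim follows from the first.

Suppose that all $\mu_k$ vanish. Then $v(b_k)>0$, and $v(A_k-c)>0$ for a first integral $c$. Indeed, take $c=0$ if $v(A_k)>0$, and a suitable $N$-th root of $C$ otherwise.

If $v(c)<0$, write $A_k=c(1+\eta_k)$. Then
\[
c(\eta_{k+1}-2\eta_k+\eta_{k-1})=\partial^2\log(1+\eta_k),\qquad\prod_{k=1}^N(1+\eta_k)=1 .
\]
If $\eta\ne0$, the second differences and the sum of the $\eta_k$ all have weight greater than $\min v(\eta_k)$. This is impossible, because the $\eta_k$ are linear combinations of them. So $A_k=c$ and $b_k=0$, contrary to \eqref{finite}.

Let $v(c)\ge0$. Regard the first two equations of \eqref{Ab} as a derivation of the polynomial ring $\C[c,A,b]$. It has degree one if $\deg b_k=1$ and $\deg A_k=\deg c=2$. It preserves the ideal $\mathfrak m$ generated by the $A_k-c$ and the $b_k$. Let $\chi_M(T,c)$ be its characteristic polynomial on the free $\C[c]$-module $\C[c,A,b]/\mathfrak m^M$. This polynomial is monic in $T$ and weighted homogeneous.

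Let $f$ be a nonzero germ in $\C(e^{-\ell},\bar b)[A,b]$. By the Cayley--Hamilton theorem, $v(\chi_M(\partial,c)f)$ tends to infinity with $M$. For large $M$, equation \eqref{lead} therefore gives $\chi_M(\ip{\mu(f)}{p},c|_{y=0})=0$. So $\ip{\mu(f)}{p}^2$ is a constant multiple of the function $c|_{y=0}$ of $p$, and all $\mu(f)$ lie on one line. By \eqref{finite}, $u_i$ satisfies a polynomial equation with such coefficients $f$. Two terms of this equation have the same leading monomial. Hence every $\alpha_i$ lies on that line, contrary to $r\ge2$.
\end{proof}

\subsection{Collisions}
Put $s_i=\delta_{i0}-\ip{\alpha_i}{\xi}$. This identifies a cross section of the orthant with an alcove in $\E$, and the cones cut the alcove into simplices. The affine Weyl group extends this triangulation to $\E$. Its mirrors are the hyperplanes
\[
\ip{\alpha}{\xi}\in\tau_\alpha\Z,\qquad\alpha\in\Phi,
\]
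where $\tau_\alpha=\tau$ for long roots and $\tau_\alpha=1$ for short roots \cite[Proposition 6.3]{Ka}.

Let $g$ be an element of the affine Weyl group with linear part $w$. To the simplex $g\sigma$ we attach the corner of $\sigma$ with $p=w^{-1}x$. There we use the unfolded coordinates $\ell\,g(q/\ell)$ and $wp$, and we again call them $q$ and $p$. The velocity at the corner is then always $x$. The leading terms of a branch can be written as
\begin{gather*}
\log|c_ky^{m_k}|=Q_{k+1}-Q_k,\qquad Q_k(q,\ell)=\ip{\mu_k}{q}+\kappa_k\ell+\phi_k,\\
Q_{k+N}=Q_k-\kappa\ell+\phi .
\end{gather*}
The $Q_k$ are determined up to a common affine function of $\ell$. By lemma \ref{decay}, $\kappa$ is a positive rational number.

\begin{lemma}\label{cross}
Take a branch at a simplex, and a second simplex which shares a facet with it. Then there are a branch at the second simplex, with functions $Q'_k$, and an $N$-periodic partition of $\Z$ into finite intervals, with the following properties. Within each interval the $\mu_k$ are distinct. If $\pi$ reverses every interval, then
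\begin{equation}\label{shift}
Q'_{\pi(k)}(q-\Delta,\ell)=Q_k(q,\ell)+\sum_j\sgn(j-k)\log\ip{\mu_k-\mu_j}{x}^2,
\end{equation}
where $j\ne k$ runs over the interval of $k$. Here $\Delta=0$ unless the facet lies in a mirror. In that case
\[
\Delta=\alpha^\vee\log\big(2\ip{\alpha}{x}^2/|\alpha|^2\big),
\]
where $\alpha$ is the root normal to the mirror that points to the second simplex.
\end{lemma}
\begin{proof}
We may assume that the first simplex lies in the original alcove. Let the facet be the one on which the weight of $y_0$ vanishes. Then $y_0$ is not a power of $e^{-\ell}$, so $\ip{\mu(y_0)}{x}\ne0$. We follow the flow on the boundary stratum $y_1=\dots=y_r=0$.

If the facet is interior to the alcove, all $u_i$ vanish on this stratum. We put $q(t)=q+tx$. Then $y_0(t)$ runs between $0$ and $\infty$, and so joins the two corners.

If the facet lies in $s_i=0$, then $y_0=u_i$, and the other $u_j$ vanish on the stratum. With $\alpha=\alpha_i$, the equation $\ddot q=-u_i\alpha$ has the solution
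\[
q(t)=q+tx-\alpha^\vee\log(1+\zeta),\qquad
u_i=\frac{2\ip{\alpha}{x}^2}{|\alpha|^2}\frac{\zeta}{(1+\zeta)^2},
\]
where $\zeta$ is a suitable positive multiple of $e^{\ip{\alpha}{x}t}$. As $\zeta\to0$ the point $(p,y_0)$ tends to the first corner. As $\zeta\to\infty$ it tends to the second corner, and the mirror image of $q(t)$ is asymptotic to $q+tx-\Delta$.

In both cases the bracket in \eqref{D} has finitely many zeros on the path $(p(t),y_0(t))$. Avoid them by small detours in complex $t$, and continue the branch along the path to the second corner. On the way, $A_k$ is a fixed monomial in $y_1,\dots,y_r$ times a unit. Restrict the unit to the stratum and evaluate the monomial at $(q(t),\ell)$. Call the product $\hat A_k(t)$, and let $\hat b_k(t)$ be the restriction of $b_k$. By \eqref{Ab} and lemma \ref{decay},
\[
\tfrac{d}{dt}\log\hat A_k=\hat b_{k+1}-\hat b_k,\qquad
\tfrac d{dt}\hat b_k=\varepsilon_k\hat A_k-\varepsilon_{k-1}\hat A_{k-1},
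\]
where $\varepsilon_k=1$ if $y^{m_k}$ is a power of $y_0$, and $\varepsilon_k=0$ otherwise. Some $\varepsilon_k$ vanishes, since the product of the $y^{m_k}$ over a period is $e^{-\kappa\ell}$. So the system splits into finite open Toda chains. They define our intervals.

Write $\hat A_k=e^{\hat Q_{k+1}-\hat Q_k}$, where $\frac{d}{dt}\hat Q_k=\hat b_k$ and $\operatorname{Re}\hat Q_k$ is asymptotic to $Q_k(q+tx,\ell)$ at the first corner. Number one interval by $1,\dots,n$. Its asymptotic velocities $\lambda_k=\ip{\mu_k}{x}$ are strictly monotone, since each $\mu_{k+1}-\mu_k$ is a positive multiple of $\mu(y_0)$. Moser's solution of the open chain \cite{Mo}, an algebraic identity valid for complex data, reads
\[
e^{\hat Q_1+\dots+\hat Q_k}=\sum_{|S|=k}\ \prod_{j\in S}\rho_je^{\lambda_jt}\prod_{i<j\in S}(\lambda_i-\lambda_j)^2,\qquad \rho_j\ne0,
\]
with $S\subset\{1,\dots,n\}$. At the first corner the term $S=\{1,\dots,k\}$ dominates, and at the second corner the term $S=\{n-k+1,\dots,n\}$ does. Comparing the real parts of the two asymptotic expressions gives \eqref{shift}.
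\end{proof}

In particular $\kappa$, $\phi$ and the multiset $\{\mu_1,\dots,\mu_N\}$ do not change at a crossing. We call the elements of this multiset the \emph{points}.

\begin{proposition}\label{rule}
a) The difference of two distinct points is parallel to a root.

b) Let $\mu$ be a point and $\alpha$ a root with $\ip{\mu}{\alpha}\ne0$. Then the line $\mu+\R\alpha$ contains exactly $2\kappa/\tau_\alpha$ points, counted with multiplicity, and their centroid is orthogonal to $\alpha$.
\end{proposition}
\begin{proof}
Let $\nu$ be a translation in the affine Weyl group. Join a simplex to its translate by a chain of adjacent simplices, and continue the chain periodically. Transport a branch along it by lemma \ref{cross}, moving the particles by the permutations $\pi$. There are only finitely many branches and permutations of $\Z/N$. After discarding an initial piece and replacing $\nu$ by a multiple, we may therefore assume that the branch returns to itself and that the particle at site $i$ arrives at site $i+Nn_i$.

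Reversing intervals preserves the sum of the sites, so $\sum_{i=1}^Nn_i=0$. Particle $i$ passes the particles $j+N\Z$ altogether $n_i-n_j$ times, counted with sign. The shifts $\Delta$ add up to
\[
\Sigma=\sum_{\alpha>0}\frac{\ip{\alpha}{\nu}}{\tau_\alpha}\,\alpha^\vee\log\frac{2\ip{\alpha}{x}^2}{|\alpha|^2}.
\]
The final functions $Q'_k(q,\ell)$ equal $Q_k(q-\ell\nu,\ell)$ up to a common summand $a(\ell)$. So \eqref{shift} gives
\[
a(\ell)-\ip{\mu_i}{\Sigma+\ell\nu}+n_i(\phi-\kappa\ell)=\sum_{j}(n_i-n_j)\log\ip{\mu_i-\mu_j}{x}^2,
\]
where $1\le j\le N$ and $\mu_j\ne\mu_i$. Summing over $i$ shows that $a=0$. The coefficient of $\ell$ gives $\kappa n_i=-\ip{\mu_i}{\nu}$. Hence
\begin{equation}\label{bethe}
\sum_j\ip{\mu_i-\mu_j}{\nu}\log\ip{\mu_i-\mu_j}{x}^2=\kappa\ip{\mu_i}{\Sigma}+\ip{\mu_i}{\nu}\phi .
\end{equation}
This is linear in $\nu$, so it holds for every translation $\nu$.

Let $l$ be a rational line through $0$. By the choice of $x$ and unique factorization, there is a $\Q$-linear form $\R\to\Q$ with the following values. It kills $\log\Q_{>0}$. For rational $\beta\ne0$ it takes $\log\ip{\beta}{x}^2$ to $1$ if $\beta\in l$, and to $0$ otherwise. Let $\phi_l$ be its value on $\phi$. Applying it to \eqref{bethe} gives
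\begin{equation}\label{line}
\sum_{j:\ \mu_j\in\mu_i+l}(\mu_i-\mu_j)=N_l\operatorname{pr}_l\mu_i+\phi_l\mu_i .
\end{equation}
Here $\operatorname{pr}_l$ is the orthogonal projection, $N_l=2\kappa/\tau_\alpha$ if $l$ contains a root $\alpha$, and $N_l=0$ otherwise.

The points do not all lie on one line $l_0$ through $0$. Otherwise, since $\Phi$ is irreducible and $r\ge2$, we could take a root line $l$ neither equal nor orthogonal to $l_0$. For $\mu_i\ne0$ the left side of \eqref{line} would vanish and the right side would not. So for every $l$ some $\mu_i$ lies outside $l$, and \eqref{line} forces $\phi_l=0$.

Suppose now that $\mu_i+l$ contains $n$ points, with centroid $\bar\mu$. Then \eqref{line} says $n(\mu_i-\bar\mu)=N_l\operatorname{pr}_l\mu_i$. For $N_l=0$ this gives a). For $N_l\ne0$, summing over the line gives $\operatorname{pr}_l\bar\mu=0$. Then $\mu_i-\bar\mu=\operatorname{pr}_l\mu_i$, and b) follows.
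\end{proof}

\subsection{The excluded root systems}
\begin{proof}[Proof of theorem \ref{main} c)]
The types in the first table are planar by part b). For the others we show that no multiset containing a nonzero point satisfies proposition \ref{rule}.

Let $\mu\ne0$ be a point, and let $\alpha,\beta$ be distinct roots having positive scalar product with $\mu$. By proposition \ref{rule} b) there are points $\mu-a\alpha$ and $\mu-b\beta$ with $a,b>0$. By proposition \ref{rule} a),
\begin{equation}\label{cone}
\text{the open cone spanned by $\alpha$ and $-\beta$ contains a root.}
\end{equation}
This condition is invariant under $W$, so in using it we may take $\mu$ dominant.

\emph{Types $D_r^{(1)}$ and $E_r^{(1)}$.} Here \eqref{cone} forces an angle of $60^\circ$ between $\alpha$ and $\beta$. So the roots which are positive on $\mu$ are linearly independent, and there are at most $r$ of them. Choose a simple root which is positive on $\mu$. Sum the simple roots over each of the $r$ paths in the finite diagram that start at its node, and over the whole diagram. This gives $r+1$ such roots, a contradiction.

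\emph{Types $F_4^{(1)}$ and $E_6^{(2)}$.} Here $\Phi=F_4$. In Bourbaki's numbering, the roots $\alpha_1+\alpha_2+\alpha_3+\alpha_4$ and $\alpha_1+3\alpha_2+4\alpha_3+2\alpha_4$ are positive on $\mu$. They are orthogonal and of different lengths, so their plane contains no other root lines. This contradicts \eqref{cone}.

\emph{Type $A_{2r-1}^{(2)}$, $r\ge3$.} Here $\Phi=\{\pm\epsilon_i\pm\epsilon_j,\pm2\epsilon_i\}$. If a dominant $\mu$ had two nonzero coordinates, the roots $2\epsilon_1$ and $\epsilon_2+\epsilon_3$ would contradict \eqref{cone}. So all points lie on the coordinate axes. Let $t\epsilon_1\ne0$ be a point. The line through it in the direction $\epsilon_1-\epsilon_2$ meets the axes only in $t\epsilon_1$ and $t\epsilon_2$. By proposition \ref{rule} b) both have multiplicity $\kappa$. But the line $\R\epsilon_1$ contains only $\kappa$ points in all, and their centroid is $0$. This is impossible.

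\emph{Type $D_4^{(3)}$.} Here $\Phi=G_2$. By \eqref{cone}, applied to the simple roots, every point lies on one of the six root lines. Identify $\E$ with $\C$ so that $1$ is a point of largest modulus, and put $\zeta=e^{i\pi/3}$. The chord $[1,\zeta]$ meets the root lines only in its ends and its midpoint. By proposition \ref{rule} b), $\zeta$ is a point with the same multiplicity $n$ as $1$. By repetition this holds for every $\zeta^j$.

The chords from a vertex of this hexagon in the directions of roots are its sides and diagonals. No such chord from $-1$ meets the interior of $[1,\zeta]$. The interior of $[1,\zeta^2]$ is met from $-1$ only in $i/\sqrt3$, and from $-\zeta$ only in $\zeta/2$. By proposition \ref{rule} a), each of the two chords therefore contains exactly $2n$ points. One is parallel to a short root and the other to a long root. So $2\kappa=2n=2\kappa/3$, a contradiction.
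\end{proof}

\section{Conclusion}
The correspondence of \cite{HK} between Toda flows and flows on discrete curves extends to every finite and affine root system. For the periodic lattices, theorem \ref{main} c) can also be read without curves. It lists all those which are algebraic reductions of the ordinary periodic chain: the chain itself, its three foldings, $B_r^{(1)}$ and $G_2^{(1)}$.

It follows that the dimension $4$ is optimal for $F_4^{(1)}$ and $D_4^{(3)}$. For the other types in the second table we have shown that the least dimension lies between $4$ and $2r$, but we have not determined it. Our obstruction concerns the first flow on twisted polygons. It does not exclude $2\times2$ Lax pairs with other closing conditions, such as the one known for $D_r^{(1)}$ \cite{Kuz}. Whether the types $E$ and $F$ admit such pairs is left open.

\end{document}
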